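\documentclass[a4paper,11pt,reqno]{amsproc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}[corollary]{Theorem}
\newtheorem{fact}[corollary]{Fact}
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{lemma}[corollary]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[corollary]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\whom}{\mathrm{w}_{\mathrm{hom}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Tr}{Tr}

\title{Homogeneous Two-Weight Codes and the Length of the Base Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  By a theorem of Honold, a modular two-weight code of length $n$ over
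  a finite Frobenius ring $R$ has a strongly regular graph, which is
  nontrivial unless the smaller weight equals $n$. We study when the
  nontrivial case occurs for regular codes, without assuming that they
  are modular, projective or proper. A regular two-weight code forces
  $\abs{R}$ to be a prime power, and a nontrivial one forces the subring
  generated by the units of $R$ to have length at most $3$. This bound
  is sharp. For rings of odd prime characteristic, and for local rings
  of prime characteristic, nontrivial regular two-weight codes exist
  precisely when $R$ has length at most $2$ or is a chain ring of
  length $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a finite Frobenius ring, so that some additive character
$\chi$ of $R$ is nontrivial on every nonzero one-sided ideal. Writing
$U=R^\times$, the normalized homogeneous weight is
\begin{equation}\label{eq:whom}
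  \whom(x)=1-\frac{1}{\abs{U}}\sum_{u\in U}\chi(xu),
\end{equation}
extended additively to $R^n$. All codes $C\leq{}_RR^n$ below are linear
and have no zero coordinate. A code is \emph{regular} if each
coordinate maps it onto $R$, and \emph{proper} if the group $C_0$ of
its words of weight $0$ is zero. A \emph{two-weight code} has exactly
two nonzero weights $w_1<w_2$. Its graph $\Gamma(C)$ is the Cayley
graph of $C/C_0$ with respect to the classes of weight $w_1$.

The graph $\Gamma(C)$ is strongly regular for projective codes over
fields \cite{delsarte,ck} and for proper regular projective codes over
$R$ \cite{bgh}. Honold \cite{honold} proved this for all modular codes,
and showed that the graph is then trivial (imprimitive) if and only if
$w_1=n$. Accordingly, we call any two-weight code with $w_1=n$
\emph{trivial}. The codes for which $\Gamma(C)$ is strongly regular
have since been characterized by Byrne and Sneyd \cite{bs} in the
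proper case and by Xu, Chen, Kan and Han \cite{xckh} in general.

These results do not tell us over which rings the nontrivial
alternative in Honold's theorem occurs. For proper regular projective
codes, Byrne, Kiermaier and Sneyd \cite{bks} derived divisibility
conditions and tested, by computer, the feasible graph parameters on at
most $1300$ vertices, leaving a list of open cases. Shi et
al.~\cite{shi} classified the regular projective two-weight codes over
$\Z_{p^m}$ whose columns form a cap, and Li and Shi \cite{lishi} treated
the Plotkin-optimal ones over chain rings.

Here we take up the question for all regular codes and all Frobenius
rings. Let $\ell(R)$ be the composition length of ${}_RR$, and
$\ell^*(R)$ that of the subring generated by $U$. The two agree unless
$R/\rad R$ has more than one factor $\F_2$. Our main result,
Theorem~\ref{thm:main}, shows that a regular two-weight code can exist
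only if $\abs{R}$ is a prime power, and a nontrivial one only if
$\ell^*(R)\leq3$. In particular, no graph whose order is not a prime
power arises in the setting of \cite{bgh,bks}. Over local rings of
length at least $4$, such as $\Z_{p^m}$ with $m\geq4$, we obtain a list
of all regular two-weight codes, with no cap or optimality hypothesis
(Corollary~\ref{cor:local}).

Conversely, Theorem~\ref{thm:exist} constructs nontrivial codes over
every chain ring of length $3$ and prime characteristic. The existence
question is thereby settled for all rings with $\ell^*(R)\neq3$, all
rings of odd prime characteristic, and all local rings of prime
characteristic (Corollary~\ref{cor:iff}). It remains open for some
rings with $\ell^*(R)=3$, among them $\Z_{p^3}$; see
Remark~\ref{rmk:open}.

\section{Units and length of a Frobenius ring}

We use the following standard properties of $R$; see \cite{wood,char}.
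The ring is self-injective, and taking annihilators gives an
inclusion-reversing bijection between its left and right ideals. Every
character of $R^k$ has the form $g\mapsto\chi(x\cdot g)$ with
$x\in R^k$. For $g,h\in R^k$ we have $gR=hR$ iff $gU=hU$. Finally, the
row space and the column space of a matrix have the same size
\cite[Prop.~1]{honold}.

A vector $g\in R^k$ is \emph{fat} if $gr\neq0$ for all $r\neq0$. By the
annihilator property, this holds iff its entries generate $R$ as a left
ideal. Hence a code is regular iff all columns of a generator matrix
are fat.

Put $J=\rad R$, and let $\tau$ be the number of simple factors of $R/J$
isomorphic to $\F_2$. Let $I\supseteq J$ be the ideal with
$R/I\cong\F_2^\tau$, where $I=R$ if $\tau=0$. We call $R$
\emph{Boolean} if $I=0$. In a matrix ring $\Mat_m(\F_q)\neq\F_2$ every
element is a sum of two units \cite{zelinsky}. Since units lift modulo
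$J$, every element of $I$ is a sum of two units of $R$. All units are
congruent to $1$ modulo $I$, so the subring generated by $U$ is
$A=I+\Z\cdot1$. Simple $R$-modules remain simple over $A$, and therefore
\[
  \ell^*(R):=\ell(A)=\ell(R)-\max\{\tau-1,0\}.
\]
If $\tau\leq1$ then $A=R$.

\begin{lemma}\label{lma:s}
  If $R$ is neither a field nor Boolean, there is a nonunit $s\in I$
  such that $Rs$ is a minimal left ideal and $1+s\in U$.
\end{lemma}
\begin{proof}
  If $J\neq0$, take a generator of a minimal left ideal inside $J$.
  Otherwise $R$ has a direct factor $\Mat_m(\F_q)\neq\F_2$. In this
  factor take an off-diagonal matrix unit if $m\geq2$, and an element
  other than $0,-1$ if $m=1$.
\end{proof}

\begin{lemma}\label{lma:size}
  Let $E$ be a right $A$-submodule of $R^k$, and let $Rs_1$ be a minimal
  left ideal of $R$. Suppose that
  \begin{enumerate}[(a)]
  \item $E$ is an $R$-submodule and $l=\ell(R)$, or
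  \item $s_1\in I$ and $l=\ell^*(R)$.
  \end{enumerate}
  Then there are nonzero $s_2,\dots,s_l\in R$ with
  $\abs{E}\geq\prod_{j=1}^l\abs{Es_j}$.
\end{lemma}
\begin{proof}
  Take a composition series
  $0=L_0\subset L_1=Rs_1\subset\dots\subset L_{\ell(R)}=R$ of left
  ideals, passing through $I$ in case~(b). Write $EL_j$ for the additive
  span of the products. Choose $r_j\in R$ with
  $L_{j-1}r_j=0\neq L_jr_j$, where $r_1=1$, and for $j\geq2$ choose
  $0\neq s_j\in L_jr_j$. Right multiplication by $r_j$ annihilates
  $EL_{j-1}$ and maps $EL_j$ onto a group containing $Es_j$. Thus
  $\abs{EL_j/EL_{j-1}}\geq\abs{Es_j}$. This proves (a), and also (b) when
  $\tau=0$.

  If $\tau\geq1$, then $I=L_{l-1}$ and $EI\subseteq E$. We have
  $\abs{EI}\geq\prod_{j<l}\abs{Es_j}$ and $\abs{E/EI}\geq\abs{Er_l}$, so
  it suffices to replace $s_l$ by $r_l$.
\end{proof}

\section{Two-weight codes, densities and strongly regular graphs}
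\label{sec:density}

Let $C$ be generated by $G=(g_1|\dots|g_n)\in R^{k\times n}$. The
\emph{density} of $C$ is the $U$-invariant function
\[
  \rho(g)=\frac{\abs{\{j;\,g_jR=gR\}}}{\abs{gU}},\qquad g\in R^k,
\]
with support $\Omega=g_1U\cup\dots\cup g_nU$. The code is
\emph{modular} if $\rho$ is constant on $\Omega$, and \emph{projective}
if the modules $g_jR$ are distinct. Regular projective codes are
modular. By \eqref{eq:whom},
\begin{equation}\label{eq:weight}
  \whom(xG)=n-\sum_{g}\rho(g)\chi(x\cdot g),\qquad \sum_g\rho(g)=n.
\end{equation}
Every nonzero, nonnegative, rational, $U$-invariant function on $R^k$
that vanishes at $0$ is proportional to the density of some code: clear
denominators and take the appropriate number of columns from each
orbit.

Let $E$ be the additive span of $\Omega$, a right $A$-module. By
\eqref{eq:weight}, $xG\in C_0$ iff $\chi(x\cdot g)=1$ for all $g\in E$.
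We may therefore identify $C/C_0$ with the character group $V$ of $E$.
We write $\langle v,g\rangle$ for the pairing, let $A$ act on $V$ by
$\langle av,g\rangle=\langle v,ga\rangle$, and put $N=\abs{V}=\abs{E}$.
If $C$ is proper, then comparing sizes shows that $E$ is the column
space of $G$, and hence an $R$-module. For a function $f$ on $E$ put
$\hat f(v)=\sum_gf(g)\langle v,g\rangle$, and similarly for functions on
$V$. The indicator function of a set $B$ is $\one_B$.

Now let $C$ be a two-weight code, and let $S,T\subset V$ be the
$U$-invariant sets of classes of weight $w_1$ and $w_2$, respectively.
With $\Delta=w_2-w_1$ put
\[
  f=\frac{\rho}{\Delta},\qquad c=\frac{w_2}{\Delta}>1,\qquad
  \delta=\frac{w_2-n}{\Delta},\qquad
  \varepsilon=\frac{n-w_1}{\Delta}=1-\delta,\qquad
  \eta=\frac{c(c-1)}{N}.
\]
Thus $C$ is trivial iff $\varepsilon=0$, and \eqref{eq:weight} becomes
\begin{equation}\label{eq:fhat}
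  \hat f=c\one_{0}+\one_S-\delta=(c-1)\one_{0}-\one_T+\varepsilon .
\end{equation}
Hence $(\hat f-\varepsilon)(\hat f+\delta)=c(c-1)\one_0$. Since
$f(-g)=f(g)$, Fourier inversion gives
\begin{equation}\label{eq:conv}
  \sum_{g\in E}f(g)f(g+y)
  =(\varepsilon-\delta)f(y)+\delta\varepsilon\one_0(y)+\eta
  \qquad(y\in E).
\end{equation}

\begin{fact}[cf.\ {\cite[Prop.~3.3 and Th.~4.2]{xckh}}]\label{fact:srg}
  The graph $\Gamma(C)$ is strongly regular iff $\rho$ takes exactly two
  values on $E\setminus\{0\}$.
\end{fact}
Indeed, by \eqref{eq:fhat} the restricted eigenvalues of $\Gamma(C)$ are
the numbers $\hat\one_S(g)=Nf(g)-c$ with $g\neq0$.

\begin{lemma}\label{lma:coset}
  Let $H\leq E$ be a subgroup of index $\kappa$ that is disjoint from
  $\Omega$, and let $K=H^\perp\leq V$. Then
  \[
    c+\abs{S\cap K}=\delta\kappa ,
  \]
  and every coset of $K$ other than $K$ contains exactly
  $\varepsilon\kappa$ elements of $T$. In particular
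  $1<c\leq\delta\kappa$, and if $H\neq0$ then $\varepsilon\kappa$ is an
  integer with $0\leq\varepsilon\kappa<\kappa$.
\end{lemma}
\begin{proof}
  We have $\abs{K}=\kappa$ and
  $\sum_{v\in v_0+K}\hat f(v)=\kappa\sum_{g\in H}f(g)\langle v_0,g\rangle=0$
  for all $v_0\in V$. Now insert \eqref{eq:fhat}.
\end{proof}

The next proposition applies to regular and non-regular codes alike.
Part~(b) is related to the Krein conditions and to the eigenvalue bounds
of \cite{abiad,rst}. Part~(a) uses a unit of $R$ in place of strong
regularity.

\begin{proposition}\label{prop:bound}
  Let $C$ be a nontrivial two-weight code, and let $H\neq0$ be a
  subgroup of $E$ of index $\kappa$ that is disjoint from $\Omega$.
  \begin{enumerate}[(a)]
  \item Suppose that $1+s\in U$, that $Es\cap\Omega=\emptyset$, and that
    $gs\neq0$ for all $g\in\Omega$. Then $N<\abs{Es}\,\kappa^3$.
  \item If $C$ is modular, then $N<\kappa^4$.
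  \end{enumerate}
\end{proposition}
\begin{proof}
  By Lemma~\ref{lma:coset}, $t=\varepsilon\kappa$ and
  $t'=\delta\kappa$ are positive integers and $c\leq t'<\kappa$.

  (a) Sum \eqref{eq:conv} over $y\in Es\setminus\{0\}$, and for each
  $g\in\Omega$ retain only the term $y=gs$. As $f(g+gs)=f(g)$, this gives
  \[
    (\abs{Es}-1)\eta\geq\sum_gf(g)^2=\delta\varepsilon+\eta .
  \]
  Therefore
  $N<\abs{Es}c^2/(\delta\varepsilon)\leq\abs{Es}\kappa^2t'/t<\abs{Es}\kappa^3$.

  (b) Write $f=\one_\Omega/d$. Then \eqref{eq:conv} with $y=0$ reads
  $(c-\delta)/d=\delta\varepsilon+\eta$, so $d<c/(\delta\varepsilon)$.

  Suppose that $\delta\leq\varepsilon$. Taking $0\neq y\in H$ in
  \eqref{eq:conv} shows that $d^2\eta$ is a positive integer. Hence
  \[
    N\leq d^2c(c-1)<\frac{c^4}{\delta^2\varepsilon^2}
    \leq\frac{\delta^2}{\varepsilon^2}\,\kappa^4\leq\kappa^4 .
  \]
  Suppose that $\delta>\varepsilon$. Taking $y\in\Omega$ in
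  \eqref{eq:conv} gives $(\delta-\varepsilon)/d\leq\eta$. Since
  $1\leq t<t'$, we have $t(t'-t)\geq t'-1$, and so
  \[
    N<\frac{c^2(c-1)}{\delta\varepsilon(\delta-\varepsilon)}
    \leq\frac{t'(t'-1)}{t(t'-t)}\,\kappa^3\leq t'\kappa^3<\kappa^4 .
    \qedhere
  \]
\end{proof}

\section{Regular two-weight codes}

If $C$ is regular, then $\Omega$ consists of fat vectors. For each
$r\neq0$ the subgroup $H_r=\{g\in E;\,gr=0\}$ is then disjoint from
$\Omega$, and its index is $\kappa_r=\abs{Er}\geq2$. Fields and Boolean
rings have prime power order and $\ell^*(R)=1$, so they may be left
aside in the main theorem.

\begin{theorem}\label{thm:main}
  Let $C$ be a regular two-weight code over a finite Frobenius ring $R$
  that is neither a field nor Boolean.
  \begin{enumerate}[(i)]
  \item $\Gamma(C)$ is strongly regular iff $C$ is modular.
  \item If $C$ is trivial, then $A$ is local, $E\setminus\Omega$ is a
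    subgroup of $E$, and
    \begin{equation}\label{eq:trivial}
      \rho(g)=\frac{\Delta}{N}\sum_{v\in T}\bigl(1-\langle v,g\rangle\bigr)
      \qquad(g\in E).
    \end{equation}
  \item $\abs{R}$ is a prime power.
  \item If $C$ is nontrivial, then $\ell^*(R)\leq3$. If $C$ is also
    proper, then $\ell(R)\leq3$.
  \item If $C$ is nontrivial and $\ell^*(R)=3$, then $R$ has no direct
    factor $\Mat_m(\F_q)$ with $q>2$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Choose $s$ as in Lemma~\ref{lma:s}. Since $s$ is a nonzero nonunit of
  $A$, the set $Es$ is a nonzero subgroup of $E$ without fat vectors.

  (i) The density vanishes on $Es$, so this follows from
  Fact~\ref{fact:srg}.

  (ii) For $\varepsilon=0$, inverting \eqref{eq:fhat} gives
  $Nf(g)=c-1-\hat\one_T(g)$. From $f(0)=0$ we get $c-1=\abs{T}$, which
  proves \eqref{eq:trivial}. Taking real parts shows that
  $E\setminus\Omega=T^\perp$. If $e\neq0,1$ were an idempotent of $A$,
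  then each $g\in\Omega$ would be the sum of the non-fat vectors $ge$ and
  $g(1-e)$ of $E$, and would lie in $T^\perp$. Hence $A$ has no such
  idempotent and is local.

  (iii) Suppose that $\abs{R}$ has at least two prime divisors. For each
  of them, $p$ say, let $e_p\in\Z\cdot1$ be the identity of the
  $p$-primary component of $R$. The group $H_{e_p}=E(1-e_p)$ is nonzero,
  and its index is a power of $p$. By Lemma~\ref{lma:coset},
  $0\leq\varepsilon<1$ and the denominator of $\varepsilon$ is a power of
  $p$. As this holds for two primes, $\varepsilon=0$. By (ii) the ring
  $A$ is local, although it contains the idempotent $e_p\neq0,1$.

  (iv) Let $l=\ell(R)$ if $C$ is proper and $l=\ell^*(R)$ otherwise, and
  suppose that $l\geq4$. Apply Lemma~\ref{lma:size} with $s_1=s$, and let
  $\kappa$ be the least of $\kappa_{s_2},\dots,\kappa_{s_l}$. Then
  $N\geq\abs{Es}\kappa^3$. In particular the subgroup $H_{s_j}$ of index
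  $\kappa$ is nonzero, and we have a contradiction to
  Proposition~\ref{prop:bound}(a).

  (v) Let $e$ be a primitive idempotent of such a factor. Then $e\in I$,
  $e\neq1$, and $Re$ is a minimal left ideal. We have $H_e^\perp=eV$ and
  $H_{1-e}^\perp=(1-e)V$. Put $\kappa'=\kappa_{1-e}$, so that
  $N=\kappa_e\kappa'$.

  Let $0\neq v\in(1-e)V$. The units $1-e+\lambda e$ with
  $\lambda\in\F_q^\times$ fix $v$ and permute the other elements of
  $v+eV$ in orbits of size $q-1$. Lemma~\ref{lma:coset} therefore gives
  $\one_T(v)\equiv\varepsilon\kappa_e\pmod{q-1}$. Since $q-1\geq2$, the
  nonzero elements of $(1-e)V$ lie either all in $S$ or all in $T$.

  In the first case Lemma~\ref{lma:coset} gives
  $c+\kappa'-1=\delta\kappa'\leq\kappa'$, contrary to $c>1$. In the
  second case it gives $\delta\kappa'=c\leq\delta\kappa_r$ for every
  $r\neq0$. Lemma~\ref{lma:size}(b) with $s_1=e$ then yields
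  $\kappa_e\kappa'=N\geq\kappa_e\kappa'^2$, contrary to $\kappa'\geq2$.
\end{proof}

For the codes of \cite{bgh,bks} no ring needs to be excluded.

\begin{corollary}\label{cor:modular}
  If a proper regular modular two-weight code over a finite Frobenius
  ring $R$ has a nontrivial graph, then $\abs{R}$ and $\abs{C}$ are
  prime powers and $\ell(R)\leq3$.
\end{corollary}
\begin{proof}
  By \cite{honold} the code is nontrivial. Only Boolean rings with
  $\ell(R)\geq4$ remain to be excluded. For these,
  Lemma~\ref{lma:size}(a) gives $r\neq0$ with $N\geq\kappa_r^4$, which
  contradicts Proposition~\ref{prop:bound}(b).
\end{proof}

\begin{corollary}\label{cor:local}
  Let $R$ be local with $\ell(R)\geq4$. Let $D\leq R^k_R$ contain a fat
  vector, and put $H=\{g\in D;\,g\soc(R)=0\}$. The regular two-weight
  codes with column space $D$ are exactly those whose density on $D$ is
  proportional to $\sum_{v\in T}(1-\langle v,g\rangle)$, where $T$ is a
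  nonempty $U$-invariant set of nontrivial characters of $D/H$.

  The projective ones are obtained by choosing a submodule $H'$ with
  $H\leq H'<D$ and taking one column from each $U$-orbit on
  $D\setminus H'$. Their graphs are complete multipartite.
\end{corollary}
\begin{proof}
  Here $A=R$ and $E=D$, and $H\neq0$ is the set of non-fat vectors of
  $D$. By Theorem~\ref{thm:main}(ii),(iv) the density has the stated
  form, with $H\subseteq T^\perp$.

  Conversely, such a function is nonnegative, $U$-invariant and zero on
  $H$. It is rational because $T$ is stable under the units of
  $\Z\cdot1$. By \eqref{eq:weight}, the nonzero weights of the resulting
  code are proportional to $\abs{T}$ and $\abs{T}+1$, and both occur since
  $H\neq0$.

  A regular code is projective iff its density equals $1/\abs{U}$ on
  $\Omega$, and here $\Omega=D\setminus H'$ with $H'=T^\perp$. For such a
  density, $T\cup\{0\}=H'^\perp$ is a subgroup of $V$.
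\end{proof}

\begin{remark}
  Regularity cannot be dropped. Over any $R$ with $\abs{R}\geq3$, the
  columns $(r,0)$ and $(0,r)$ with $r\neq0$ give a nontrivial modular
  two-weight code. Constructions of this kind are studied in \cite{bs}.
\end{remark}

\section{Existence over rings of small length}

\begin{proposition}\label{prop:small}
  If $\abs{R}$ is a prime power and $\ell^*(R)\leq2$, there is a
  nontrivial regular projective two-weight code over $R$. Over $\F_2^3$
  there is a proper one, so the bound in Corollary~\ref{cor:modular} is
  sharp.
\end{proposition}
\begin{proof}
  The ring $A$ has length at most $2$. It is thus a field, a product of
  two fields, $\Mat_2(\F_q)$, or a chain ring of length $2$, and in each
  case it is Frobenius. A matrix over $A$ with fat columns has fat
  columns over $R$, and it has the same density over both rings because
  $A^\times=U$. So we may assume $R=A$.

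  In the first two cases, embed the fields in one field $\F_Q$ with
  $Q\geq3$. Take one column from each $U$-orbit on
  $\Omega=\F_Q^\times\times\F_Q^\times$, inside the $R$-module $\F_Q^2$.
  The nontrivial character sums over $\Omega$ are $1$ and $1-Q$, so the
  code has two weights and $w_1<n$. For $\Mat_2(\F_q)$ take $C=R$, whose
  weights are $1-1/((q^2-1)(q-1))$ and $1+1/(q^2-1)$. For chain rings,
  \cite[Prop.~6.1]{bgh} provides a code with $n=q+1$ and $w_1=q$, where
  $q=\abs{R/J}$.

  Finally, let $\F_2^3$ act coordinatewise on $\F_4^3$, and put
  $\Omega=\{(x,y,z);\,xyz\notin\F_2\}$. These $18$ vectors are fat. They
  represent a hyperoval of $\PG(2,4)$, so the nontrivial character sums
  are $2$ and $-6$. The code is proper, with $n=18$ and weights $16$
  and $24$.
\end{proof}

The next theorem shows that the bound $\ell^*(R)\leq3$ is attained in
every prime characteristic. The construction starts from a set modelled
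on two classical two-weight sets: the elliptic quadric for odd $p$ (see
\cite{ck}) and Denniston's arcs \cite{denniston} for $p=2$. We take the
union of its images under $U$ and then complete it at random.

\begin{theorem}\label{thm:exist}
  Over every chain ring $R$ of length $3$ and prime characteristic $p$
  there are proper nontrivial regular two-weight codes of arbitrarily
  large size.
\end{theorem}

We fix notation for the proof. The ring $R$ contains a copy of its
residue field $\F_q$. For a large integer $b$ put
\[
  Q=q^{15b},\qquad X=R\otimes_{\F_q}\F_Q,\qquad Y=R^b,\qquad
  V=X\oplus Y,\qquad P=J^2X,\qquad K=J^2V.
\]
Then $V$ is a free left $R$-module, $\abs{Y}=Q^{1/5}$, $\abs{P}=Q$ and
$\kappa:=\abs{K}=Q^{16/15}$. All implied constants depend only on $R$.

The ring $R$ acts $\F_Q$-linearly on the $3$-dimensional space $X$.
Choose coordinates $(x,z)\in\F_Q^2\times\F_Q$ adapted to the flag
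$P\subset JX\subset X$, so that $P=\{x=0\}$. A unit $u$ acts as
\[
  (x,z)\mapsto\bigl(\bar ux,\ \beta_uz+l_u(x)\bigr).
\]
If $1\neq u\in1+J$, then $\beta_u=1$ and $\bar u$ is unipotent. Moreover
$l_u\neq0$ in this case, because $u-1$ maps the first or the second
basis vector to a nonzero element of $P$. Let $\mathcal U\supseteq1+J$ be
a transversal of $\F_p^\times$ in $U$. Its size $m$ is divisible by $q$.

Identify $\F_Q^2$ with $\F_{Q^2}$, let $\nu$ be the norm form, and let
$\psi$ be the canonical additive character of $\F_Q$. For
$a\in\F_Q^\times$ put
\[
  \Sigma_a=\{(x,z);\,az=\nu(x)\}\quad(p\text{ odd}),\qquad
  \Sigma_a=\{(x,z);\,a^2z^2=\nu(x)\}\quad(p=2).
\]
Each $\Sigma_a$ meets every coset of $P$ in $X$ exactly once. Completing
the square gives
$\sum_x\psi(a\nu(x)+\Tr(\xi x))=-Q\psi(-\nu(\xi)/a)$, and for $p=2$ we
have $\psi(w)=\psi(w^2)$. Hence, for every character $g$ of $X$ that is
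nontrivial on $P$, there is an additive character $\psi_g$ of $\F_Q$
with
\begin{equation}\label{eq:gauss}
  \sum_{v\in\Sigma_a}g(v)=-Q\,\psi_g(a)\qquad(a\in\F_Q^\times).
\end{equation}

For $1\neq u\in\mathcal U$, call $B\subseteq(\F_Q^\times)^2$
\emph{$u$-thin} if $\abs{B}\leq Q+1$ and, in case $u\in1+J$, every line
$a'=a+a_0$ contains at most four pairs $(a,a')\in B$.

\begin{lemma}\label{lma:thin}
  Let $1\neq u\in\mathcal U$.
  \begin{enumerate}[(a)]
  \item The set $B_u$ of pairs $(a,a')$ with
    $\Sigma_a=u^{-1}\Sigma_{a'}$ is $u$-thin.
  \item For $(a,a')\notin B_u$, the set $\Sigma_a\cap u^{-1}\Sigma_{a'}$
    is a single point or the set of rational points of at most four
    absolutely irreducible curves of bounded degree.
  \item For each character $g$ of $X$ that is nontrivial on $P$ there is
    a $u$-thin set $B_{u,g}$ such that, for
    $(a,a')\notin B_u\cup B_{u,g}$, the sum of $g$ over each of these
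    curves is $O(\sqrt Q)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In $B_u$, the entry $a$ determines $a'$. So (a) needs proof only for
  $u\in1+J$.

  \emph{Let $p$ be odd.} The two surfaces are the graphs of
  \[
    \varphi_1=\frac{\nu}{a}\qquad\text{and}\qquad
    \varphi_2=\frac{\nu\circ\bar u}{\beta_ua'}-\frac{l_u}{\beta_u}.
  \]
  They differ whenever $l_u\neq0$, which proves (a). Their intersection
  lies over the plane curve $\varphi_1=\varphi_2$. This curve passes
  through the origin, and its rational points form a point, one or two
  lines, or a nondegenerate conic. This proves (b).

  Write $g(x,z)=\psi(\zeta z+h(x))$ with $\zeta\neq0$ and $h$ linear. We
  must sum $\psi(\zeta\varphi_1+h)$ over such a line or conic. On a line,
  $\zeta\varphi_1+h$ has degree exactly $2$ because $\nu$ is anisotropic,
  so the sum has modulus $\sqrt Q$. On a nondegenerate conic its poles
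  have order at most $2$, except for a parabola, where there is one pole
  of order exactly $4$. Weil's bound (see \cite{moreno}) gives
  $O(\sqrt Q)$ for the sum of $\psi$ of a nonconstant rational function
  of bounded degree whose pole orders are prime to $p$. So the sum is
  $O(\sqrt Q)$ unless $\zeta\varphi_1+h$ is constant on the conic, that
  is, unless $\zeta\varphi_1+h=\lambda(\varphi_1-\varphi_2)$ for some
  $\lambda$. This means
  \[
    h=\frac{\lambda l_u}{\beta_u},\qquad
    \frac{(\lambda-\zeta)\nu}{a}=\frac{\lambda\,\nu\circ\bar u}{\beta_ua'} .
  \]
  Here $\lambda\neq0$ since $\zeta\neq0$, and $l_u\neq0$ since the conic
  is nondegenerate. Thus $u$ and $g$ determine first $\lambda$ and then
  $a'/a$. If $u\in1+J$, evaluation at a nonzero fixed vector of $\bar u$
  shows that $a'/a\neq1$. The exceptional pairs therefore form a $u$-thin
  set.

  \emph{Let $p=2$.} The surfaces are the cones over the nondegenerate
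  conics of $\PG(2,Q)$ with equations
  \[
    \nu+a^2z^2=0\qquad\text{and}\qquad
    \nu\circ\bar u+a'^2(\beta_uz+l_u)^2=0 .
  \]
  Distinct conics share at most four points, which proves (b), the
  curves being $1$-dimensional subspaces. If $u\in1+J$, then
  $\det\bar u=1$, so $\nu$ and $\nu\circ\bar u$ have the same nonzero polar
  form. The conics then coincide only if $a=a'$ and
  $a^2l_u^2=\nu+\nu\circ\bar u$. This proves (a).

  Write $g(x,z)=\psi(\zeta(z+h(x)))$. The sum of $g$ over a
  $1$-dimensional subspace vanishes unless the subspace is spanned by
  some $(x,h(x))$. Such a subspace lies on both cones iff
  \[
    a^2h(x)^2=\nu(x),\qquad a'^2(\beta_uh+l_u)(x)^2=\nu(\bar ux).
  \]
  So the point $\F_Qx$ of $\PG(1,Q)$ determines $(a,a')$, and there are at
  most $Q+1$ exceptional pairs. There are none if $h=0$. If $u\in1+J$ and
  $a'=a+a_0$, then $x$ is a zero of the quartic form
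  \[
    \nu\cdot(h+l_u)^2+(\nu\circ\bar u)\cdot h^2+a_0^2h^2(h+l_u)^2 .
  \]
  It remains to see that this form is nonzero for $h\neq0$. If it
  vanished, the irreducibility of $\nu$ would give $h+l_u=\lambda h$ for
  some $\lambda$, and then
  $\lambda^2\nu+\nu\circ\bar u=a_0^2\lambda^2h^2$. Comparing polar forms
  gives $\lambda=1$ and hence $l_u=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lma:iota}
  For large $b$ there is an injective $\F_p$-linear map
  $\iota\colon Y\to\F_Q$ such that, for all $u$ and $g$ as in
  Lemma~\ref{lma:thin}, the pair $(\iota(y),\iota(uy))$ lies in $B_u$ for
  no $y\in Y$, and in $B_{u,g}$ for at most $\abs{R}^3$ elements $y\in Y$.
\end{lemma}
\begin{proof}
  Choose the linear map $\iota$ uniformly at random. Let $B$ be $u$-thin,
  let $W\leq Y$ be a submodule, and let $y\notin W$. We claim that, given
  $\iota|_W$, the pair $(\iota(y),\iota(uy))$ lies in $B$ with probability
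  at most $4/Q$.

  If $y$ and $uy$ are $\F_p$-independent modulo $W$, the pair is uniform
  on $\F_Q^2$ and the claim is clear. Otherwise $(u-\lambda)y\in W$ for
  some $\lambda\in\F_p$, and $u-\lambda$ is not a unit. By the choice of
  $\mathcal U$ this forces $u\in1+J$ and $\lambda=1$. The pair is then
  uniform on a line $a'=a+a_0$, and the claim follows again.

  Taking $W=0$, we see that injectivity or the condition on the sets
  $B_u$ fails with probability $O(\abs{Y}/Q)$. If more than $\abs{R}^3$
  elements $y$ give pairs in $B_{u,g}$, we can select $y_1,\dots,y_4$
  among them with $y_i\notin Ry_1+\dots+Ry_{i-1}$ for each $i$. By the
  claim, this happens for some $u$, $g$ and $y_1,\dots,y_4$ with
  probability at most $mQ^3\abs{Y}^4(4/Q)^4=O(Q^{-1/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
  With $\iota$ as in Lemma~\ref{lma:iota}, put
  \[
    \mathcal O=\bigcup_{0\neq y\in Y}\Sigma_{\iota(y)}\times\{y\},\qquad
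    M=\sum_{u\in\mathcal U}\one_{u^{-1}\mathcal O},
  \]
  and let $T_1$ be the support of $M$. Since $\mathcal O$ is stable under
  $\F_p^\times$, both $M$ and $T_1$ are $U$-invariant. In Steps~1 and~2,
  $g$ denotes a character of $V$ that is nontrivial on $P$.

  \emph{Step 1: the set $T_1$.} By \eqref{eq:gauss},
  $\hat\one_{\mathcal O}(g)$ is $-Q$ times the sum of a character of $Y$
  over $Y\setminus\{0\}$. It is therefore real and at most $Q$, and so
  $\hat M(g)\leq mQ$.

  In a layer $X\times\{y\}$ with $y\neq0$, the function $M$ is the sum of
  the indicators of the $m$ surfaces $u^{-1}\Sigma_{\iota(uy)}$. Any two of
  them are mapped by a unit to a pair as in Lemma~\ref{lma:thin}. So they
  are distinct by Lemma~\ref{lma:iota}, and their pairwise intersections
  consist of $O(1)$ curves and points. By B\'ezout's theorem, each of
  these curves meets the other curves, and the surfaces not containing
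  it, in $O(1)$ points. Hence, in this layer and apart from $O(1)$
  points, $M-\one_{T_1}$ is a combination of the indicators of these
  curves with bounded coefficients.

  By Lemmas~\ref{lma:thin} and~\ref{lma:iota}, the layer contributes
  $O(\sqrt Q)$ to the Fourier coefficient of $M-\one_{T_1}$ at $g$, except
  for $O(1)$ layers, which contribute $O(Q)$ each. Since
  $\abs{Y}\sqrt Q\leq Q$, we obtain
  \[
    \hat\one_{T_1}(g)\leq O(Q),\qquad
    \sum_v\bigl(M-\one_{T_1}\bigr)(v)=O(Q\abs{Y}).
  \]
  Consequently $T_1$ has at most $m$ points in every coset of $P$, and
  exactly $m$ in all but $Q^2+O(Q\abs{Y})=O(Q^2)$ of them. The term $Q^2$
  accounts for the layer $y=0$.

  \emph{Step 2: completion.} Let $v\notin K$. The stabilizer in $U$ of
  the coset $v+P$ lies in $1+J$, and it acts on this coset through the
  translations by $Jv\cap P$. This group is a submodule of $Rv$
  annihilated by $J$, so its order is $1$ or $q$. Thus all orbits of the
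  stabilizer on $v+P$ have the same size, and this size divides $m$.

  In each $U$-orbit of cosets of $P$ outside $K$, choose one coset. Add
  to it a uniformly random set of stabilizer orbits disjoint from $T_1$,
  so as to bring its number of points up to $m$. Make these choices
  independently, and let $T_2$ be the union of the $U$-images of the added
  points.

  Within a coset, all points outside $T_1$ are added with the same
  probability $O(1/Q)$. The sum of $g$ over these points has modulus at
  most $m$, because $g$ sums to zero over the whole coset. Hence
  $\hat\one_{T_2}(g)$ is a sum of $O(Q^2)$ independent bounded random
  variables, each of mean $O(1/Q)$. By Hoeffding's inequality and a union
  bound over fewer than $Q^4$ characters, we can choose $T_2$ so that
  $\hat\one_{T_2}(g)=O(Q\sqrt{\log Q})$ for all $g$.

  The set $T'=(T_1\setminus K)\cup T_2$ is $U$-invariant and has exactly
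  $m$ points in each coset of $P$ outside $K$. Since
  $\abs{T_1\cap K}\leq m\kappa/Q$, we have
  $\hat\one_{T'}(g)\leq O(Q\sqrt{\log Q})$.

  \emph{Step 3: the code.} Put $\varepsilon=m/Q$, $t=\varepsilon\kappa$,
  $c=\kappa-t$ and $T=T'\cup(K\setminus\{0\})$, and define
  \[
    F=(c-1)\one_0-\one_T+\varepsilon\qquad\text{on }V.
  \]
  The function $F$ sums to zero on every coset of $K$, so $\hat F(g)=0$
  if $g$ is trivial on $K$. For all other characters $g$ we have
  $\hat F(g)=c-\hat\one_{T'}(g)$. Here $\hat\one_{T'}(g)=0$ if $g$ is
  trivial on $P$, and otherwise Step~2 applies. As $c\sim Q^{16/15}$, we
  get $\hat F(g)>0$ for large $b$.

  The character group of $V$ is a free right $R$-module, whose fat
  vectors are the characters nontrivial on $K=J^2V$. On this module
  $\hat F$ is nonnegative, $U$-invariant, and supported on the fat
  vectors. It is rational because $T'$ is stable under $\F_p^\times$. So
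  a multiple of $\hat F$ is the density of a regular code. By
  \eqref{eq:weight}, up to a common positive factor, this code has length
  $F(0)=c-1+\varepsilon$, and its nonzero words have weights
  $F(0)-F(v)=c-1+\one_T(v)$. It is therefore a proper two-weight code of
  size $\abs{V}$ with $w_1<n$.
\end{proof}

\begin{corollary}\label{cor:iff}
  Let $R$ be a finite Frobenius ring.
  \begin{enumerate}[(a)]
  \item If $\ell^*(R)\neq3$, a nontrivial regular two-weight code over $R$
    exists iff $\abs{R}$ is a prime power and $\ell^*(R)\leq2$. In that
    case there is a projective one.
  \item If $R$ has odd prime characteristic, or is local of prime
    characteristic, a nontrivial regular two-weight code over $R$ exists
    iff $\ell(R)\leq2$ or $R$ is a chain ring of length $3$.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Part (a) combines Theorem~\ref{thm:main} and
  Proposition~\ref{prop:small}. In (b) we have $\ell^*(R)=\ell(R)$, so only
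  $\ell(R)=3$ needs attention. If $R$ is local, it has a simple socle and
  is thus a chain ring, and Theorem~\ref{thm:exist} applies.

  If $R$ is not local, one of the indecomposable summands of ${}_RR$ is
  simple. Being projective and injective, this module splits off from
  every module of which it is a composition factor. Its isotypic
  component is therefore a direct factor $\Mat_m(\F_q)$ of $R$. Here $q$
  is odd, so Theorem~\ref{thm:main}(v) rules out a nontrivial code.
\end{proof}

\begin{remark}\label{rmk:open}
  The rings not decided above all have $\ell^*(R)=3$. They are either of
  characteristic $p^2$ or $p^3$, like $\Z_{p^3}$, or non-local of
  characteristic $2$, like $\Mat_3(\F_2)$.

  We also do not know whether a nontrivial regular \emph{modular} code
  can exist when $\ell^*(R)=3$. The codes of Theorem~\ref{thm:exist} are
  not modular. Indeed, they have $N=\kappa^3$ and $c=\delta\kappa$. If
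  $f=\one_\Omega/d$, then \eqref{eq:conv} at $y=0$ gives
  $d=\kappa^2/(t+1)$. But $d$ is a difference of two character sums of
  $\Omega$ and hence an integer, while $t$ is a positive multiple of $p$.
\end{remark}

\end{document}
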